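\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\APAL}{\mathit{APAL}}
\newcommand{\Lit}{\mathit{Lit}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\fm}[1]{\mathsf{#1}}

\title{Announcing Known Facts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics with quantifiers over public announcements are meant to tell us whether some communication protocol attains an epistemic goal, but the standard ones are undecidable. We consider a quantifier over all finite protocols whose messages say that an agent knows a literal. We show that the resulting logic is \emph{decidable}, for any finite number of agents and with unrestricted nesting of quantifiers, knowledge, and announcements of epistemic formulas. It remains decidable when any finite set of positive formulas is added to the messages, and it is more expressive than public announcement logic. Decidability depends on everyone being allowed to speak. The logic becomes undecidable if some but not all agents are silent, and also if the messages are the literals themselves.
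\end{abstract}

\section{Introduction and overview}

In public announcement logic ($\mathit{PAL}$) \cite{plaza} the formula $[\chi]\phi$ states that $\phi$ holds once the states falsifying $\chi$ have been removed from an epistemic model. Arbitrary public announcement logic ($\APAL$) \cite{apal} adds a quantifier over $\chi$. With it we can ask, inside the logic, whether some way of communicating attains a given goal. However, satisfiability is undecidable for $\APAL$ \cite{fvd} and for its group and coalition variants \cite{avdf}, and it is $\Sigma^1_1$-hard in the presence of common knowledge \cite{gk}. Iteration of announcements also leads to undecidability \cite{mm}.

Van Ditmarsch, French and Hales \cite{positive} proposed to recover decidability by quantifying only over \emph{positive} formulas, which do not express ignorance. Their motivation is the class of protocols in which each message reports an agent's knowledge of an atomic fact, while ignorance is confined to the specification. Their logic $\APAL^+$ quantifies over a single positive announcement, and they show that two such announcements can achieve more than one. They announce that $\APAL^+$ is decidable. Later papers list this as work in progress \cite{survey} and as still to be shown \cite{bapal}.

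We study the motivating protocols directly. For a set $\Gamma$ of epistemic formulas, called \emph{messages}, let $\APAL^*(\Gamma)$ be the logic in which $\Box\phi$ means that $\phi$ holds after every finite sequence of true messages. Let $\Lit$ be the set of literals over an infinite supply of atoms. For a group $G$ of speakers let $\Gamma_G=\{K_a\ell \mid a\in G,\ \ell\in\Lit\}$. Our result is as follows.

\begin{theorem}\label{main}
Let $A$ be a finite set of at least two agents.
\begin{enumerate}
\item It is decidable, given a formula $\phi$ and a finite set $\Delta$ of positive formulas, whether $\phi$ is satisfiable in $\APAL^*(\Gamma_A\cup\Delta)$.
\item Satisfiability is undecidable in $\APAL^*(\Gamma_G)$ whenever $\emptyset\neq G\subsetneq A$. It is also undecidable in $\APAL^*(\Lit)$.
\end{enumerate}
\end{theorem}

There is no bound on the length of protocols, on the alternation of quantifiers, or on the models. The set $\Delta$ can hold further messages that an application needs, such as stacked acknowledgements $K_aK_bK_ap$, or a player's announcement that she holds one of several hands of cards. As in \cite{apalm}, the formulas inside explicit announcements $[\chi]$ are quantifier-free. The language of \cite{positive} has no such restriction, and we make no claim about $\APAL^+$ itself.

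It may be surprising that allowing more speakers turns an undecidable logic into a decidable one. The reason is this. A formula can use explicit announcements to leave marks in a model, by deleting states that serve no other purpose. If protocols cannot notice the marks, then the same protocol can be replayed under different markings. This lets a formula compare several stages of the protocol, and so describe a grid. If everyone speaks, a protocol can notice any mark. We show that messages $K_a\ell$ suffice to program a test of whether the model has been changed, and that the test works however other announcements are interleaved with it. We can then build models in which only one step of a protocol can be replayed. One-step constraints can be expressed in a decidable product logic.

Let us compare this with other decidability results. Refinement modal logic \cite{rml} and arbitrary action model logic \cite{hales} quantify over non-public information change, and their quantifiers can be eliminated. Ours cannot (Proposition~\ref{express}). The logic of \cite{cs} concerns models given by programs over valuations. In \cite{merging} the available protocols are part of the model, whereas here they are fixed by the language. Decidability has been reported for quantification over Boolean announcements \cite{bapal}, where messages do not mention knowledge and a sequence of messages amounts to a single one. We do not rely on that report. We know of no earlier decidability result, over all epistemic models, for a quantifier over unbounded sequences of public announcements about knowledge.

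Section~\ref{prelim} defines the logics and gives their basic properties. Section~\ref{programming} shows how to program with known facts. Section~\ref{decidability} proves the first part of Theorem~\ref{main}, and Section~\ref{undecidability} the second.

\section{Public announcement logics}\label{prelim}

We fix a finite set $A$ of at least two agents and a countably infinite set $P$ of atoms.

\subsection{Structural notions}

An \emph{epistemic model} $M=(S,\sim,V)$ has a non-empty set $S$ of states, an equivalence relation $\sim_a$ for each agent $a$, and a valuation $V$. We write $[s]_a$ for the $a$-class of $s$. Classes of different agents count as different objects, even if they have the same members. Two states in a common class are \emph{linked}, and \emph{distance} counts links. For $X\subseteq S$, the submodel on $X$ is $M|X$, and $\comp(X,s)$ is the connected component of $s$ in $M|X$.

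The \emph{incidence graph} of a model has the states and the classes as vertices, and membership as its edge relation. A \emph{tree} is a model with a designated root state whose incidence graph is a tree. In a tree, two states are joined by a unique shortest path, and this path lies in every connected set that contains both. The \emph{depth} of a state is its distance from the root, and the \emph{height} of the tree is the supremum of the depths. Each class has a unique state of least depth, its \emph{top}. The other states of an $a$-class are the \emph{$a$-children} of the top. By unravelling, every pointed model is bisimilar to the root of a tree.

\subsection{Syntax and semantics}

\emph{Epistemic formulas} are built from atoms by $\neg$, $\wedge$ and $K_a$, with the usual semantics. We write $L_a$ for $\neg K_a\neg$, and $M|\chi$ for the submodel on the states that satisfy $\chi$.

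\begin{definition}
Let $\Gamma$ be a set of epistemic formulas. The formulas of $\APAL^*(\Gamma)$ are given by
\[ \phi ::= p \mid \neg\phi \mid (\phi\wedge\phi) \mid K_a\phi \mid [\chi]\phi \mid \Box\phi, \]
where $\chi$ is epistemic. A \emph{protocol} is a finite, possibly empty, sequence of members of $\Gamma$. The dynamic operators are interpreted by
\[\begin{array}{lll}
M_s\models[\chi]\phi &\text{iff}& M_s\models\chi \text{ implies } (M|\chi)_s\models\phi,\\
M_s\models\Box\phi &\text{iff}& M_s\models[\chi_1]\cdots[\chi_j]\phi \text{ for every protocol } \chi_1,\dots,\chi_j.
\end{array}\]
The duals are written $\langle\chi\rangle$ and $\Diamond$.
\end{definition}

The usual induction shows that truth is invariant under bisimulation. In particular, truth at $s$ depends only on the component of $s$. Protocols compose, so $\Diamond\Diamond\phi\to\Diamond\phi$ is valid.

Given a model and $X,Z\subseteq S$, we write $X|\chi$ for the set of states that satisfy $\chi$ in the submodel on $X$, and we put
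\[ X|K_aZ=\{s\in X \mid [s]_a\cap X\subseteq Z\}. \]
For both operations, the component of $s$ afterwards is determined by $\comp(X,s)$.

The next proof adapts the argument given for $\APAL$ in \cite{apal}.

\begin{proposition}\label{express}
No epistemic formula is equivalent to $\Diamond(K_ap\wedge\neg K_bK_ap)$ in $\APAL^*(\Gamma_A)$. Hence this logic is more expressive than $\mathit{PAL}$.
\end{proposition}

\begin{proof}
Suppose that $\chi$ is equivalent to it, and let $q\neq p$ be an atom not in $\chi$. Consider a model $t\sim_a s\sim_b s'\sim_a t'$ with no other proper links, where $p$ is true at $s,s'$ only and $q$ is false at $t$ only. The message $K_bq$ removes just $t$, so the formula holds at $s$. It fails at $s$ in the submodel on $\{t,s\}$, where $\sim_b$ is the identity. The two pointed models are bisimilar if we disregard $q$, so they agree on $\chi$. This is a contradiction. Finally, $\mathit{PAL}$ reduces to epistemic logic \cite{plaza}.
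\end{proof}

\subsection{Positive formulas}

The \emph{positive formulas} are built from literals by $\wedge$, $\vee$ and $K_a$. They are preserved under passing to submodels \cite{secret,positive}. So once a positive formula has been announced, it is true everywhere in all later models.

Given $\phi$ and $\Delta$, let $Q$ be the finite set of atoms that occur in them. Call the other atoms \emph{hidden}, and call $K_a\ell$ a \emph{hidden message} if the atom of $\ell$ is hidden.

\begin{lemma}\label{hidden}
From $\phi$ and $\Delta$ we can compute a formula $\phi'$ over $Q$ such that $\phi$, interpreted in $\APAL^*(\Gamma_A\cup\Delta)$, is equivalent to $\phi'$, interpreted with only the hidden messages.
\end{lemma}

\begin{proof}
The messages that are not hidden form a finite set of positive formulas. Repeating one of them has no effect. Write $\Diamond^\circ$ for the quantifier over protocols of hidden messages. Then $\Diamond\psi$ is equivalent to the disjunction of the formulas
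\[ \Diamond^\circ\langle\chi_1\rangle\Diamond^\circ\cdots\langle\chi_j\rangle\Diamond^\circ\psi, \]
where $\chi_1,\dots,\chi_j$ ranges over the repetition-free sequences from that finite set, including the empty one. Replace all quantifiers in this way.
\end{proof}

In Sections~\ref{programming} and~\ref{decidability}, formulas are over $Q$ and protocols consist of hidden messages.

\section{Programming with known facts}\label{programming}

Throughout this section $N=(S,\sim,V)$ is a countable tree of finite height $h$, with a valuation for $Q$. We are also given a set of \emph{modes}, with an initial mode $\mu_0$, and a countable set of \emph{commands}. A command is a tuple $(\mu,U,a,Z,\mu')$, where $\mu,\mu'$ are modes, $U\subseteq S$ is non-empty and connected, $a$ is an agent, and $Z\subseteq S$. Its intended reading is: if the mode is $\mu$ and the current component is exactly $U$, then announce $K_aZ$ and go to mode $\mu'$.

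We construct a model $M$ in which protocols can execute these commands and do essentially nothing else. A \emph{run} $E$ of $M$ is a finite sequence of hidden messages and epistemic formulas over $Q$ whose successive announcement leaves a non-empty submodel $M_E$. The formulas over $Q$ are the \emph{explicit announcements} of $E$.

\begin{proposition}\label{compile}
There are a model $M$, a map $x\mapsto\bar x$ from its states onto $S$, and a mode $\mu_E$ for each run $E$, with the following properties. Here $X_E$ is the image of $M_E$.
\begin{description}
\item[(R1)] The map is a bisimulation, for the atoms in $Q$, between $M_E$ and $N|X_E$. Hence $X_{E\chi}=X_E|\chi$ for explicit $\chi$. The empty run has mode $\mu_0$, and explicit announcements do not change the mode.
\item[(R2)] Let $m$ be a hidden message and $x$ a state of $M_{Em}$. Then one of two cases holds.
\begin{itemize}
\item The message is \emph{quiet}: it changes neither the mode nor the component of $\bar x$.
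\item There are a command $(\mu,U,a,Z,\mu')$ and a prefix $F$ of $E$ such that $\mu_F=\mu$, $\comp(X_F,\bar x)=U$, and all hidden messages of $E$ after $F$ are quiet. Moreover, $X_{Em}=X_E|K_aZ$ and $\mu_{Em}=\mu'$.
\end{itemize}
\item[(R3)] Let $x$ be a state of $M_E$, and let $(\mu_E,U,a,Z,\mu')$ be a command with $U=\comp(X_E,\bar x)$ and $\bar x\in U|K_aZ$. Then $x$ survives some protocol after which the mode is $\mu'$ and the component of $\bar x$ is $\comp(U|K_aZ,\bar x)$.
\end{description}
\end{proposition}

Note that (R2) allows explicit announcements between the moment at which the component is $U$ and the moment at which the command takes effect. This is the one step that can be replayed.

\subsection{Keys and triggers}

Call the natural numbers \emph{keys}. Divide them into infinitely many \emph{blocks}, each with infinitely many even and infinitely many odd keys. The domain of $M$ is $S\times\Nat^A$, and
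\[ (s,k)\sim_a(t,l) \quad\text{iff}\quad s\sim_a t \text{ and } k_a=l_a. \]
We put $\overline{(s,k)}=s$, and $(s,k)$ satisfies the same atoms of $Q$ as $s$. Every submodel reached by a run will have a domain of the form
\[ \{(s,k)\mid s\in X \text{ and } k_a\in\Lambda([s]_a) \text{ for all } a\in A\}, \]
where $\Lambda$ assigns a set of \emph{live} keys to each class that meets $X$. We call the states in $X$ \emph{present}, and we only speak of classes that meet $X$. A block is \emph{on} at a class if all but finitely many of its keys are live there. It is \emph{off} if none is. One block is kept in reserve and will always be on everywhere, so every class has live keys of both parities. For such a submodel the map is a bisimulation for $Q$ onto $N|X$. An explicit announcement $\chi$ therefore replaces $X$ by $X|\chi$ and leaves $\Lambda$ unchanged.

Hidden atoms that we do not use are true everywhere. Each hidden atom $p$ that we use has a \emph{speaker} $a$ and a set of \emph{triggers} $(s,I,b,J)$, where $s\in S$, $b\neq a$ and $I,J\subseteq\Nat$. The atom is false at $(s,k)$ iff all coordinates of $k$ have the same parity and there is a trigger $(s,I,b,J)$ with $k_a\in I$ and $k_b\in J$. By \emph{announcing the atom} we mean announcing $K_ap$. Its effect is:
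\begin{quote}
Key $i$ is killed at the $a$-class $C$ iff there is a trigger $(s,I,b,J)$ such that $s\in C$ is present, $i\in I$, and $J$ contains a key of the same parity as $i$ that is live at $[s]_b$.
\end{quote}
So if $s$ is present, the trigger kills all of $I$ when $J$ is $\Nat$ or a block that is on at $[s]_b$. It kills nothing when $J$ is off there. If all keys are killed at a class, the class is \emph{destroyed} and its states leave $X$.

The atoms that we use are arranged in disjoint finite sequences, called \emph{programs}, in which consecutive atoms have different speakers. We insert dummy atoms where this requires it. Besides the triggers listed later, each atom has the following ones.
\begin{itemize}
\item An atom $p$ with speaker $a$ has its own block $D_p$, and triggers $(s,D_p,b,\Nat)$ for all $s$ and some $b\neq a$.
\item The next atom of the program, if there is one, has triggers $(s,\Nat,a,D_p)$ for all $s$.
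\end{itemize}

Each block serves one purpose only. Our triggers will kill keys in just four ways. They destroy a class, or switch off a block assigned to that atom, or wipe special blocks called fuses, or kill finitely many keys. Thus a block that is not a fuse is on at a class until an atom to which it is assigned switches it off. All claims about runs are proved together with this invariant, by induction on the length of the run.

\begin{lemma}\label{order}
Each hidden message in a run either has no effect, or announces the first atom of some program that has not yet been announced.
\end{lemma}

\begin{proof}
This is clear for unused atoms. Let $p$ be a used atom with speaker $a$. Every class of the current submodel of $M$ contains a state whose keys have different parities. So $K_c\neg p$ is false everywhere, for every $c$. After $K_ap$ is announced, $p$ is true everywhere and further messages $K_cp$ have no effect. Before that, $D_p$ is on at all $a$-classes. Hence $K_cp$ is false everywhere for $c\neq a$, and announcing the next atom would destroy every class of its speaker. Announcing $p$ switches $D_p$ off at all $a$-classes, after which this obstacle is gone.
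\end{proof}

So a run executes initial parts of some programs, interleaved with each other and with explicit announcements.

\subsection{Testing a component}

Fix a non-empty connected set $U$. For each agent $a$ we define a sequence of atoms, the \emph{$a$-sweep}. Its \emph{origins} are the pairs $(t,c)$ of the following two kinds:
\[ t\in U \text{ and } c=a; \qquad\qquad t\notin U,\ c\neq a, \text{ and } [t]_c \text{ meets } U. \]
For each origin $(t,c)$ we take a fresh block $Y$, and we root the incidence graph at the class $[t]_c$. The state of $Y$ is set at each class once, as follows.
\begin{itemize}
\item At $[t]_c$, the block is switched off iff $t$ is present. This is done with speaker $c$ and a trigger $(t,Y,b,\Nat)$.
\item Any other class $C$ has a parent state $s$. If $C$ is an $a$-class, let $C'$ be the parent class of $s$. Otherwise let $C'=[s]_a$. We say that $C$ \emph{reads} $C'$ through $s$. At $C$, the block is switched off iff $s$ is present and $Y$ is on at $C'$. The speaker is the agent of $C$, and the trigger is $(s,Y,b,Y)$, where $b$ is the agent of $C'$.
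\end{itemize}
Following the reading relation leads from any class to $[t]_c$ in a number of steps that is bounded in terms of $h$. So finitely many atoms, one for each number of steps and each speaker, can do all this for all origins, with each class set after the class that it reads. The sweep ends with an \emph{alarm}. This atom has a speaker other than $a$, and triggers $(s,\Nat,a,Y)$ for all $s$ and all blocks $Y$ of the sweep.

For every state $s$ and agent $b\neq a$, one of $[s]_a$ and $[s]_b$ reads the other through $s$. Presence is never regained. Therefore, whatever is announced in between:
\begin{quote}
$(*)$ If $s$ is present just before the alarm, then $Y$ has opposite states at $[s]_a$ and at $[s]_b$, for all $b\neq a$. Consequently $Y$ has the same state at all $a$-classes of a component of $X$.
\end{quote}
The alarm thus removes precisely the components in which some $Y$ is on at the $a$-classes.

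The \emph{$U$-test} consists of $2h+1$ rounds and a final atom. Each round contains a fresh $a$-sweep for every agent $a$. The final atom has triggers $(s,\Nat,b,\Nat)$ for all $s\notin U$.

\begin{lemma}\label{test}
Suppose that atoms of the $U$-test are announced in order, possibly with other announcements in between.
\begin{enumerate}
\item Each of these atoms removes only whole components from $X$.
\item If $s$ is present after the test, then $\comp(X,s)=U$ held at the end of the first round.
\item If $U$ is a component of $X$ when the test starts, and nothing else is announced during the test, then all of $U$ is present afterwards.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in U$ be present after the last round. Suppose that $U\not\subseteq X$ at the start of some round. Take $t\in U\setminus X$ nearest to $s$, and let $a$ be the agent of the last link on the shortest path from $s$ to $t$. This path lies in $U$, so all its states except $t$ are present. In the $a$-sweep of this round, the block of the origin $(t,a)$ stays on at $[t]_a$. If the other states of the path remained present throughout the round, then by $(*)$ the alarm would remove $s$. So one of them disappears, and the distance from $s$ to $U\setminus X$ decreases during the round.

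This distance lies between $1$ and $2h$, and there are $2h$ rounds after the first. Hence $U\subseteq X$ at the end of the first round. Suppose that at that moment some $t\notin U$ is present and $[t]_c$ meets $U$. Take $a\neq c$. In the $a$-sweep of the first round, the block of the origin $(t,c)$ was switched off at $[t]_c$. By $(*)$ it was on at the $a$-classes that meet $U$, so the alarm removed $s$, a contradiction. Thus $\comp(X,s)=U$ at the end of the first round.

It follows that, just before the final atom, each component is either contained in $U$ or disjoint from it. The final atom removes exactly the components of the second kind. Together with $(*)$ this proves the first two items.

For the third, consider a sweep during which $U$ is a component. For an origin $(t,a)$ the state $t$ is present, so $Y$ is off at $[t]_a$. For an origin $(t,c)$ with $c\neq a$ the state $t$ is absent, so $Y$ is on at $[t]_c$. In both cases, $(*)$ shows that $Y$ is off at all $a$-classes that meet $U$. Neither the alarms nor the final atom remove $U$.
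\end{proof}

\subsection{The programs}

Several programs may be in progress at once. We resolve conflicts by letting a program with a higher number cancel those with lower numbers, as ballots do in \cite{lamport}.

List the pairs consisting of a command and a finite set $H\subseteq\Nat$, so that each pair occurs infinitely often. Let the $n$th pair have the command $(\mu,U,a,Z,\mu')$. It gives rise to \emph{program $n$} provided that all members of $H$ are numbers of programs below $n$, and that $\mu$ is the target mode of the command of program $\max H$. If $H$ is empty we require $\mu=\mu_0$.

Program $n$ has a \emph{holder} $b\neq a$, a \emph{receipt} block $R_n$, and \emph{fuse} blocks $F_{n,i}$ for $i\in\Nat$. It has four stages.
\begin{enumerate}
\item \emph{Wipe.} For each agent $c$ there is an atom with speaker $c$. At all $c$-classes, it unconditionally kills the keys $\geq n$ in the fuses of the programs below $n$.
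\item \emph{History test.} Consider each program $m<n$. Let $c$ be the agent in its command, and take $c'\neq c$. If $m\in H$, there is an atom with speaker $c'$ and triggers $(s,\Nat,c,R_m)$. If $m\notin H$, we take a fresh block $Y$. There is an atom with speaker $c'$ and triggers $(s,Y,c,R_m)$, followed by one with speaker $c$ and triggers $(s,\Nat,c',Y)$. In all these triggers $s$ ranges over $S$.
\item \emph{The $U$-test.}
\item \emph{Firing.} The last atom has speaker $a$. Its triggers are the $(s,\{i\},b,F_{n,i})$ such that $s\notin Z$ or $i\in R_n$.
\end{enumerate}

Program $n$ is \emph{armed} until its holder announces a wipe atom of a higher program. While it is armed, all its fuses are on at the holder's classes. Its firing is then called \emph{effective}: it replaces $X$ by $X|K_aZ$ and switches $R_n$ off at all $a$-classes. Once the program is no longer armed, only finitely many keys of its fuses are live at the holder's classes, in total. Its firing then kills only finitely many keys and leaves $X$ unchanged. This confirms the invariant stated before Lemma~\ref{order}.

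\begin{proof}[Proof of Proposition~\ref{compile}]
Let $\mu_E$ be the target mode of the last effective firing in $E$, or $\mu_0$ if there is none. We have already checked (R1).

A receipt $R_m$ is off at all classes of the relevant agent if $m$ has fired effectively, and on at all of them otherwise. So an atom of a history test is either false everywhere or leaves $X$ unchanged. The test for $m\in H$ can be passed iff $m$ has fired effectively. The test for $m\notin H$ can be passed iff $m$ has not done so when the first of its two atoms is announced. By Lemmas~\ref{order} and~\ref{test}, every hidden message other than an effective firing is therefore quiet for the states that survive it.

Suppose that program $n$ fires effectively. No higher program has fired before, as it would have disarmed $n$. Hence effective firings occur in increasing order. No lower program fires effectively after the wipe stage of $n$. So there is no effective firing between that stage and the firing of $n$. The history test now shows that $H$ is the set of programs that have fired effectively before, so the mode is $\mu$ during the $U$-test. Take for $F$ the run up to the end of the first round of that test. Then Lemma~\ref{test} gives (R2).

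For (R3), let $x=(s,k)$, and let $H$ be the set of programs that have fired effectively in $E$. Infinitely many programs belong to the given command and $H$. Choose one whose number $n$ exceeds all coordinates of $k$ and the numbers of all programs started in $E$, and none of whose blocks contains a coordinate of $k$. Announce its atoms in order. The history test is passed, $U$ survives the $U$-test, and the firing is effective and does not remove $s$. Except by destroying a class, the program kills only keys in its own blocks and keys $\geq n$. So $x$ survives.
\end{proof}

\section{Decidability}\label{decidability}

Fix a formula $\phi$ over $Q$, with $\Diamond$ taken as the primitive quantifier. Let $\Sigma$ be the finite set of formulas that occur in its explicit announcements, and let $d$ bound their modal depth. We do not count the contents of announcements as subformulas. The \emph{weight} $\|\psi\|$ of a subformula is the largest number of operators $K_a$ and $[\chi]$ on a branch of its syntax tree. Quantifiers have no weight. Put $n=\|\phi\|$.

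We first define certificates for $\phi$ and show that a model yields one. We then bound their height, turn them back into models, and show how to search for them.

\subsection{Certificates}

A \emph{plan} consists of a tree $N=(S,\sim,V)$ with a valuation for $Q$, and a set of \emph{rules}. Each rule $\rho$ has an agent $a_\rho$, a set $Z_\rho\subseteq S$, and a context, called its \emph{source}. \emph{Contexts} are words whose letters are rules and members of $\Sigma$. The \emph{length} $|\gamma|$ of a word counts only the letters from $\Sigma$. The contexts are generated as follows.
\begin{itemize}
\item The empty word $\epsilon$ is a context.
\item If $\gamma$ is a context, $|\gamma|<n$ and $\chi\in\Sigma$, then $\gamma\chi$ is a context.
\item If $\gamma$ is the source of $\rho$, $\alpha\in\Sigma^*$, and $\gamma\alpha$ is a context, then $\gamma\alpha\rho$ is a context.
\end{itemize}
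The word $\alpha$ in the last clause represents the interruption that (R2) allows. The \emph{mode} of a context is its last rule, or $\mu_0$ if it contains no rule. Each context determines a set of states:
\[ X_\epsilon=S,\qquad X_{\gamma\chi}=X_\gamma|\chi,\qquad X_{\gamma\rho}=X_\gamma|K_{a_\rho}Z_\rho. \]

Let $\psi$ be a subformula of $\phi$. The triple $(\gamma,s,\psi)$ is \emph{relevant} if $s\in X_\gamma$ and $|\gamma|+\depth(s)+\|\psi\|\leq n$. A \emph{labelling} is a relation $\gamma,s\Vdash\psi$ on relevant triples that has the usual clauses for atoms and connectives, and satisfies
\[\begin{array}{lll}
\gamma,s\Vdash K_a\psi &\text{iff}& \gamma,t\Vdash\psi \text{ for all } t\in[s]_a\cap X_\gamma,\\
\gamma,s\Vdash[\chi]\psi &\text{iff}& s\notin X_{\gamma\chi} \text{ or } \gamma\chi,s\Vdash\psi.
\end{array}\]
These clauses refer only to relevant triples. So a labelling is determined by its values on the formulas $\Diamond\psi$.

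\begin{definition}
A \emph{certificate} for $\phi$ is a plan with a labelling such that the following hold, for relevant triples.
\begin{description}
\item[(C1)] If $\gamma,s\Vdash\psi$, then $\gamma,s\Vdash\Diamond\psi$.
\item[(C2)] If $\gamma\rho,s\Vdash\Diamond\psi$, then $\gamma,s\Vdash\Diamond\psi$.
\item[(C3)] If $\gamma,s\Vdash\Diamond\psi$, then $\gamma\rho_1\cdots\rho_j,s\Vdash\psi$ for some $j\geq0$ and some rules such that $\rho_i$ has source $\gamma\rho_1\cdots\rho_{i-1}$.
\item[(C4)] If $\gamma$ and $\gamma'$ have the same mode and $\comp(X_\gamma,s)=\comp(X_{\gamma'},s)$, then $\gamma,s\Vdash\Diamond\psi$ iff $\gamma',s\Vdash\Diamond\psi$.
\item[(C5)] $\epsilon,s\Vdash\phi$ for the root $s$.
\end{description}
The \emph{height} of the certificate is that of $N$.
\end{definition}

By induction on formulas, (C4) extends to all subformulas of $\phi$.

\begin{lemma}\label{tocert}
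If $\phi$ is satisfiable, then it has a certificate.
\end{lemma}

\begin{proof}
Let $\phi$ be true at the root of a tree $M$. For each context $\gamma$ and each hidden message $K_a\ell$, recursively introduce a rule with source $\gamma$ and agent $a$, whose set is the extension of $\ell$. Let $\gamma,s\Vdash\psi$ iff $(M|X_\gamma)_s\models\psi$. Conditions (C1)--(C3) follow from the semantics of $\Diamond$. Condition (C4) holds because truth depends only on the component.
\end{proof}

\subsection{Certificates of bounded height}

We cannot simply cut the tree off. Two contexts may have components that differ only far from the root, and after the cut (C4) would force their labels to agree. So we first bring such differences closer. Contexts contain unboundedly many rules, and we must also make sure that errors introduced by the surgery do not move towards the root with every rule.

The \emph{$d$-type} of a state in a model is the set of epistemic formulas over $Q$, of modal depth at most $d$, that it satisfies. Let $\tau$ be a computable bound on the number of $d$-types, and put
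\[ \lambda=|A|\cdot\tau^{2n},\qquad r=(d+1)n+2,\qquad h=n+1+2r+\lambda. \]

\begin{lemma}\label{height}
If $\phi$ has a certificate, then it has one of height at most $h$.
\end{lemma}

\begin{proof}
Take a certificate on the tree $N$. A \emph{task} consists of two contexts $\gamma,\gamma'$ with the same mode and a path $v_0,\dots,v_j$ such that:
\begin{itemize}
\item $v_0$ has depth $n+1$, and each $v_{i+1}$ is a child of $v_i$;
\item $v_0,\dots,v_{j-1}$ lie in both $X_\gamma$ and $X_{\gamma'}$, and $v_j$ lies in exactly one of them.
\end{itemize}
The \emph{track} of the task is the set of prefixes of $\gamma$ and of $\gamma'$. For $i<j$, the \emph{signature} of $v_i$ records the agent that links $v_i$ to its parent. It also records the $d$-type of $v_i$ in $N|X_\eta$, for every $\eta$ such that some $\eta\chi$ with $\chi\in\Sigma$ is on the track. There are at most $2n$ such $\eta$, so there are at most $\lambda$ signatures.

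\medskip\noindent\emph{The new tree.}
Each state $u$ of the new tree $N'$ is a copy of a state $f(u)$ of $N$. It has the valuation of $f(u)$ and is linked to its parent by the same agent. It also has a \emph{stand-in} $g(u)$, which is $f(u)$ unless stated otherwise.

Up to depth $n$ the two trees are the same. A state $v$ of depth $n+1$ is replaced by one plain copy, and one further copy for each task that starts at $v$. If $n+1\leq\depth(u)<h$, then the children of $u$ are copies of the children of $g(u)$, one of each. States of depth $h$ have no children.

Each task has a \emph{spine}, which starts at its copy of $v_0$. Let $u$ be on the spine with $f(u)=v_i$ and $i<j$. If $i<r$, put $i'=i$. Otherwise let $i'<j$ be the largest index such that $v_{i'}$ has the signature of $v_i$. Put $g(u)=v_{i'}$, and continue the spine with the child of $u$ that copies $v_{i'+1}$. From index $r$ onwards no signature is repeated. So the spine ends in a copy of $v_j$ at depth at most $h-r$. A spine state with $g(u)\neq f(u)$ is a \emph{joint}. All joints have depth at least $n+1+r$.

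For an $a$-class $C$ of $N'$ with top $u_0$, let $C^\circ=[g(u_0)]_a$. If $\depth(u_0)<h$, then sending $u_0$ to $g(u_0)$, and every other $u\in C$ to $f(u)$, maps $C$ onto $C^\circ$.

\medskip\noindent\emph{The new sets.}
The \emph{defects} for a context $\eta$ are the states of depth $h$, and the joints of those tasks whose track does not contain $\eta$. Let $w(\eta)$ be $d\cdot|\eta|$ plus the number of rules in $\eta$ that directly follow a letter from $\Sigma$. Then $w(\eta)+1<r$. A state is \emph{good} for $\eta$ if its distance from every defect for $\eta$ exceeds $w(\eta)+1$. A state that is good for $\eta$ is good for all prefixes of $\eta$. The states of depth at most $n$ are good for all contexts. The states on the spine of a task are good for all contexts on its track, because the joints of other tasks lie at least $r$ steps below other states of depth $n+1$.

We keep the rules, with their sources and agents, and define new sets $Z'_\rho$. Let $\rho$ have source $\gamma$ and agent $a$, and let $C$ be an $a$-class of $N'$.
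\begin{enumerate}
\item[(i)] If all states of $C$ are good for $\gamma$, then $u\in C$ belongs to $Z'_\rho$ iff $f(u)\in Z_\rho$.
\item[(ii)] Otherwise, $Z'_\rho$ includes $C$ if $C^\circ\cap X_\gamma\subseteq Z_\rho$, and is disjoint from $C$ if not.
\end{enumerate}
Let $X'_\eta$ be the sets of the resulting plan.

\medskip\noindent\emph{Claim. If $u$ is good for $\eta$, then $u\in X'_\eta$ iff $f(u)\in X_\eta$.}

\smallskip
We use induction on the context. The empty context is trivial.

Suppose that $u$ is good for $\eta\chi$. Then every state within distance $d$ of $u$ is good for $\eta$ and is not a defect for $\eta\chi$. For a joint $v$ among these states, $f(v)$ and $g(v)$ therefore lie in $X_\eta$ and have the same $d$-type in $N|X_\eta$. Let $\psi$ be epistemic of modal depth at most $i\leq d$, and let $v\in X'_\eta$ be within distance $d-i$ of $u$. We show by induction on $\psi$ that $\psi$ holds at $v$ in $N'|X'_\eta$ iff it holds at $f(v)$ in $N|X_\eta$. Only the case $K_a\psi'$ needs an argument. The map from $C=[v]_a$ onto $C^\circ$ preserves membership of the respective sets and the truth value of $\psi'$. So $K_a\psi'$ holds at $v$ iff it holds at the image of $v$. That image is $f(v)$, or has the same $d$-type as $f(v)$. Taking $v=u$ and $\psi=\chi$ gives the claim for $\eta\chi$.

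Suppose that $u$ is good for $\eta\rho$, where $\eta=\gamma\alpha$ and $\gamma$ is the source of $\rho$. We may assume that $u\in X'_\eta$, and hence $f(u)\in X_\eta$. Let $C$ be the $a_\rho$-class of $u$, with top $u_0$. The state $u_0$ is not a defect for $\eta\rho$. So if it is a joint, then both $f(u_0)$ and $g(u_0)$ lie in $X_{\eta\rho}$, and hence in $X_\eta\cap Z_\rho$. We show that
\[ C\cap X'_\eta\subseteq Z'_\rho \quad\text{iff}\quad C^\circ\cap X_\eta\subseteq Z_\rho. \]
If $\alpha\neq\epsilon$, then $w(\eta\rho)=w(\eta)+1$. So all of $C$ is good for $\eta$ and for $\gamma$, case (i) applies, and the equivalence follows from the induction hypothesis. If $\alpha=\epsilon$ and case (i) applies, it follows in the same way. If $\alpha=\epsilon$ and case (ii) applies, it holds by definition.

The left side of the equivalence says that $u\in X'_{\eta\rho}$. If $f(u)\in C^\circ$, the right side says that $f(u)\in X_{\eta\rho}$. Otherwise $u=u_0$ is a joint, and then the right side and $f(u)\in X_{\eta\rho}$ are both true. This proves the claim.

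\medskip\noindent\emph{The new certificate.}
By the claim, the two plans have the same relevant triples. We keep the labelling. Its clauses, (C1)--(C3) and (C5) continue to hold.

For (C4), let $\depth(s)\leq n$, and suppose that $\gamma,\gamma'$ have the same mode but different components at $s$ in $N$. Take a shortest path from $s$ whose last state lies in exactly one of $X_\gamma,X_{\gamma'}$ and whose other states lie in both. If it stays within depth $n$, it is also such a path in $N'$. Otherwise, once it reaches depth $n+1$ it only descends, so its remainder is the path of a task. By the claim, replacing that remainder by the spine of the task gives such a path in $N'$. So the components also differ in $N'$, and (C4) imposes no new requirement.
\end{proof}

\subsection{From certificates to models}

\begin{lemma}\label{tomodel}
If $\phi$ has a certificate of finite height with countably many states and rules, then $\phi$ is satisfiable.
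\end{lemma}

\begin{proof}
Let $\rho$ be a rule whose source $\gamma$ has mode $\mu$, and let $U$ be a component of $X_\gamma$. We include the command $(\mu,U,a_\rho,Z_\rho,\rho)$ provided that $\gamma$ has least length among the contexts $\gamma'$ of mode $\mu$ for which $U$ is a component of $X_{\gamma'}$. Let $M$ be the model given by Proposition~\ref{compile} for these commands.

We consider runs $E$ whose explicit announcements are in $\Sigma$, and whose number $|E|$ of explicit announcements is at most $n$. Let $x$ be a state of $M_E$ and $s=\bar x$. A context $\gamma$ \emph{fits} $E$ at $s$ if it has mode $\mu_E$, $|\gamma|\leq|E|$, $s\in X_\gamma$, and $\comp(X_\gamma,s)=\comp(X_E,s)$.

We show by induction on $E$ that some context fits. We also show:
\begin{quote}
$(\dagger)$ If $x$ survives a hidden message $m$ after $E$, then there is a $\gamma$ that fits $E$ at $s$ such that $\gamma$ or some $\gamma\rho$ fits $Em$ at $s$.
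\end{quote}
The empty context fits the empty run. If $\gamma$ fits $E$ and $x$ survives $\chi$, then $\gamma\chi$ fits $E\chi$. After a quiet message the same context fits. Otherwise (R2) gives a prefix $F$ and a command, which comes from a rule $\rho$ with source $\gamma_0$ and a component $U$. Some context fits $F$ at $s$. It has the mode of $\gamma_0$ and has $U$ as a component, so it is at least as long as $\gamma_0$. Hence $\gamma_0$ fits $F$ as well. Let $\alpha$ list the explicit announcements of $E$ after $F$. Then $\gamma_0\alpha$ fits $E$, and $\gamma_0\alpha\rho$ fits $Em$.

We now prove by induction on $\psi$ that, if $|E|+\depth(s)+\|\psi\|\leq n$ and $\gamma$ fits $E$ at $s$, then
\[ (M_E)_x\models\psi \quad\text{iff}\quad \gamma,s\Vdash\psi. \]
By (C4), the right side does not depend on which fitting context we choose. Atoms and connectives are immediate. For $K_a\psi$ we use (R1), and the fact that $\gamma$ also fits at the other states of the component. For $[\chi]\psi$ we use (R1), and the fact that $\gamma\chi$ fits $E\chi$.

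Suppose that $(M_E)_x\models\Diamond\psi$. Then $\psi$ holds at $x$ after some protocol. By the induction hypothesis and (C1), the contexts that fit the extended run at $s$ are labelled with $\Diamond\psi$ at $s$. By $(\dagger)$, (C2) and (C4), this label passes backwards over each message of the protocol. So $\gamma,s\Vdash\Diamond\psi$.

Conversely, suppose that $\gamma,s\Vdash\Diamond\psi$. We may take $\gamma$ to be a shortest fitting context. Let $\rho_1,\dots,\rho_j$ be given by (C3). By the choice of $\gamma$, there is a command for $\rho_1$ and $\comp(X_\gamma,s)$. For $i\geq1$, every context of mode $\rho_i$ extends the source of $\rho_i$, so $\gamma\rho_1\cdots\rho_i$ has least length in its mode. Hence the commands for the later rules exist too. Applying (R3) $j$ times gives a protocol that $x$ survives and after which $\gamma\rho_1\cdots\rho_j$ fits at $s$. By the induction hypothesis, $\psi$ then holds at $x$.

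Finally, take the empty run and any $x$ that is mapped to the root. By (C5), $M_x\models\phi$.
\end{proof}

\subsection{Finding certificates}

We use the following result. Consider a frame $W$ with finitely many relations $T_e$, and a frame $S$ with relations $R_a$ for $a\in A$. A \emph{product model} interprets each atom as a subset of $W\times S$. The modalities of propositional dynamic logic ($\mathit{PDL}$), built from the $T_e$, move the first coordinate. The modalities $[R_a]$ move the second. They can be nested freely.

\begin{theorem}[Wolter \cite{wolter}; see also {\cite[Chapter 6]{gkwz}}]\label{product}
Satisfiability in product models is decidable.
\end{theorem}

\begin{lemma}\label{search}
Given $\phi$ and $h$, it is decidable whether $\phi$ has a certificate of height at most $h$. If it has one, then it has one with countably many states and rules.
\end{lemma}

\begin{proof}
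The modes of a plan form a tree $W$ with root $\mu_0$, in which a rule is a successor of the mode of its source. A context of mode $\rho$ has the form $\gamma\alpha\rho\beta$, where $\gamma$ is the source of $\rho$ and $\alpha,\beta\in\Sigma^*$. Call $(\alpha,\beta)$ its \emph{tail}. A context of mode $\mu_0$ is its own tail. There are finitely many tails, and a context is determined by its mode and its tail. Label the edge into $\rho$ with $a_\rho$ and with the tail and the length of the source of $\rho$. These finitely many labels index the relations $T_e$. Let $T$ be their union.

At a pair $(\mu,s)$, finitely many atoms can record:
\begin{itemize}
\item the valuation and the depth of $s$;
\item if $\mu$ is a rule with source $\gamma$, whether $s\in X_\gamma$ and whether $s\in Z_\mu$;
\item for each tail $\sigma$, belonging to a context $\eta$ of mode $\mu$, whether $s\in X_\eta$, and, by atoms $y_{\sigma,\psi}$, whether $\eta,s\Vdash\psi$.
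\end{itemize}

We first describe certificates using $\mathit{PDL}$ modalities along $W$ and the operators $K_a$ along $N$. Every requirement except (C3) concerns one node of $W$, or the two ends of an edge, and depends only on the labels of the edges into these nodes. This covers the constancy of valuation and depth along $W$, the consistency of consecutive edge labels, the definitions of the sets $X_\eta$, the clauses for $\Vdash$, and (C1), (C2) and (C4). Each of these is expressed by a formula, imposed at $\mu_0$ or under a prefix $[T^*][T_e]$. For (C4), note that two sets containing $s$ have different components at $s$ iff a path of at most $2h$ links leads from $s$, through their intersection, to their symmetric difference. This is an epistemic formula. Let $T_\sigma$ be the union of the $T_e$ whose label has the tail $\sigma$. Then (C3) is expressed by imposing, at all nodes,
\[ y_{\sigma,\Diamond\psi}\to\bigl(y_{\sigma,\psi}\vee\langle T_\sigma;T^*_{(\epsilon,\epsilon)}\rangle\, y_{(\epsilon,\epsilon),\psi}\bigr). \]
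Let $\theta$ be the conjunction of all these formulas, with (C5) imposed at depth $0$. The certificates of height at most $h$ are then given by the labelled trees $W$, and the trees $N$ of height at most $h$, with $\theta$ true at $(\mu_0,s)$ for all $s$.

It remains to eliminate the $K_a$. Read $R_a$ as the relation from a state to its $a$-children. Replace each subformula $K_a\psi$ of $\theta$, innermost first, by a new atom $q$. Consider each word $a_1\cdots a_j$ with $0\leq j\leq h$ in which adjacent agents differ. Under the prefix $[R_{a_1}]\cdots[R_{a_j}]$ we require the rewritten $\theta$. Under the same prefix followed by $[T^*]$ we require that the recorded depth is $j$. There we also require, for each $q$ that replaces some $K_a\psi$ where $j=0$ or $a\neq a_j$,
\[\begin{array}{ll}
(q\leftrightarrow(\psi\wedge[R_a]\psi))\wedge(q\to[R_a]q)\wedge(\neg q\to[R_a]\neg q) & \text{if } j<h,\\
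q\leftrightarrow\psi & \text{if } j=h.
\end{array}\]
A certificate of height at most $h$ gives a product model for these requirements.

Conversely, take any product model for them. By closing under witnesses for the diamond subformulas, we may assume that both frames are countable. Unravel the first frame, and unravel the second along the words just considered. The second unravelling is a tree of height at most $h$, whose $a$-classes consist of a top and its $a$-children. The displayed formulas force $q$ to have, throughout each $a$-class, the truth value of $K_a\psi$. The $\mathit{PDL}$ modalities keep their truth values. So we obtain a countable certificate. Theorem~\ref{product} now gives the decision procedure.
\end{proof}

\begin{theorem}
It is decidable, given $\phi$ and a finite set $\Delta$ of positive formulas, whether $\phi$ is satisfiable in $\APAL^*(\Gamma_A\cup\Delta)$.
\end{theorem}

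\begin{proof}
Apply Lemma~\ref{hidden}, and compute $h$ for the resulting formula. If that formula is satisfiable, then it has a certificate of height at most $h$, by Lemmas~\ref{tocert} and~\ref{height}. The converse follows from Lemmas~\ref{search} and~\ref{tomodel}. By Lemma~\ref{search}, the existence of such a certificate is decidable.
\end{proof}

\section{Undecidability}\label{undecidability}

The sweeps of Section~\ref{programming} needed every agent as a speaker. We now show that this cannot be avoided. Let $\Gamma=\Gamma_G$ with $a\in G$ and $b\notin G$, or let $\Gamma=\Lit$ with any two agents $a\neq b$. Quantifiers again range over all $\Gamma$-protocols.

As in \cite{fvd,avdf}, we reduce from tiling. Given a finite set $\mathcal T$ of tiles and relations $H,V\subseteq\mathcal T^2$, it is undecidable whether $\Nat^2$ can be tiled with horizontal neighbours in $H$ and vertical neighbours in $V$ \cite{berger}. Our grid points will be stages of a protocol. We compare stages by marking states, in the manner of memory logics \cite{memory}.

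Take a large enough finite set $Q$ of atoms containing $p_0$ and $p_1$, and put $\fm{main}=(p_0\leftrightarrow p_1)$. Choose distinct complete conjunctions of literals over $Q$, none of them all positive or all negative, as follows:
\begin{itemize}
\item $\fm t_\tau$ for $\tau\in\mathcal T$, and $\fm f_0,\fm f_1,\fm f_2,\fm{in},\fm{out}$, all of which imply $\fm{main}$;
\item \emph{markers} $\fm m_1,\fm m_2,\fm m_3$, which imply $\neg\fm{main}$.
\end{itemize}
We use these abbreviations:
\[\begin{array}{ll}
\fm{cell}=\bigvee_\tau\fm t_\tau, & \fm{Cur}=L_b(\fm f_0\wedge\fm{now}),\\[2pt]
\fm{now}=L_a(\fm{in}\wedge K_b\neg\fm{out}), & \fm{Right}=L_b(\fm f_1\wedge\fm{now}),\\[2pt]
\fm{full}=\bigwedge_{p\in Q}(L_ap\wedge L_a\neg p),\qquad & \fm{Up}=L_b(\fm f_2\wedge\fm{now}),\\[2pt]
\blacksquare\psi=\Box(\fm{full}\to\psi), & \fm E\psi=L_a(\fm{cell}\wedge\psi).
\end{array}\]
The dual of $\blacksquare$ is $\blacklozenge$. Let $\theta$ be the conjunction of the following formulas.
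\begin{align}
&\blacksquare K_a(\fm{cell}\to\blacklozenge\fm{Cur}) \label{t1}\\
&\blacksquare\,\fm E\,\fm{Right} \label{t2}\\
&\blacksquare[\fm m_3\to\fm{Up}]\,\blacksquare\,\fm E\,L_b\fm m_3 \label{t3}\\
&\blacksquare[\neg(\fm m_1\wedge\fm{Right})][\neg(\fm m_2\wedge\fm{Up})]\,\blacksquare\Bigl(\fm E(\fm{Cur}\wedge K_b\neg\fm m_1)\to{} \notag\\
&\qquad\qquad[\fm m_3\to\fm{Up}]\,\blacksquare\bigl(\fm E(\fm{Cur}\wedge K_b\neg\fm m_2)\to\fm E(\fm{Right}\wedge L_b\fm m_3)\bigr)\Bigr) \label{t4}\\
&\blacksquare\bigwedge_{(\tau,\tau')\notin H}\neg\bigl(\fm E(\fm{Cur}\wedge\fm t_\tau)\wedge\fm E(\fm{Right}\wedge\fm t_{\tau'})\bigr) \label{t5}\\
&\blacksquare\bigwedge_{(\tau,\tau')\notin V}\neg\bigl(\fm E(\fm{Cur}\wedge\fm t_\tau)\wedge\fm E(\fm{Up}\wedge\fm t_{\tau'})\bigr) \label{t6}
\end{align}
Finally, let
\[ \Phi=\Bigl\langle\bigwedge_{c\neq b}(\fm{main}\to K_c\,\fm{main})\Bigr\rangle(\fm{main}\wedge\fm{full}\wedge K_a\theta). \]

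\begin{lemma}\label{tiling1}
If $\Nat^2$ can be tiled, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a tiling, and a map $\pi:\Nat\to\Nat^2$ that takes each value infinitely often. All agents other than $b$ have the same classes, of three kinds.
\begin{itemize}
\item The \emph{hub} contains a cell for each point of $\Nat^2$, satisfying $\fm t_\tau$ for the tile $\tau$ at that point. It has two more states, one with all atoms of $Q$ true and one with all of them false.
\item For each $i\in\Nat$ there is a class $T_i$ of five states, satisfying $\fm f_0$, $\fm f_1$, $\fm f_2$, $\fm{in}$ and $\fm{out}$ respectively.
\item For each cell there are three singleton classes, one for each marker.
\end{itemize}
The $b$-class of a cell contains its three markers. The states of $T_i$ that satisfy $\fm f_0$, $\fm f_1$ and $\fm f_2$ are in the $b$-classes of the cells $\pi(i)$, $\pi(i)+(1,0)$ and $\pi(i)+(0,1)$ respectively. The $\fm{out}$-state of $T_i$ and the $\fm{in}$-state of $T_{i+1}$ form a $b$-class. The remaining $b$-classes are singletons. For each $i$, an atom $z_i\notin Q$ is false exactly on $T_0\cup\dots\cup T_{i-1}$. All other atoms outside $Q$ are true everywhere.

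The first announcement in $\Phi$ removes nothing. A message about an atom of $Q$ makes $\fm{full}$ false from then on. Any other message that is true in the hub removes only $T_0,\dots,T_{i-1}$ for some $i$, and each $i$ is possible. So in the hub, $\blacksquare$ ranges over the ways of increasing the index $i$ of the first remaining class $T_i$. The formula $\fm{now}$ holds exactly on that class. The only cells satisfying $\fm{Cur}$, $\fm{Right}$ and $\fm{Up}$ are then $\pi(i)$, $\pi(i)+(1,0)$ and $\pi(i)+(0,1)$ respectively.

Formula (\ref{t1}) holds by the choice of $\pi$. Formulas (\ref{t2}), (\ref{t5}) and (\ref{t6}) are immediate. Formula (\ref{t3}) holds because these protocols remove no markers. In (\ref{t4}), suppose that the three quantifiers lead to the indices $i$, $j$ and $k$. The premises say that $\pi(j)=\pi(i)+(1,0)$ and $\pi(k)=\pi(i)+(0,1)$. The cell $\pi(i)+(1,1)$ then witnesses the conclusion. So $\Phi$ holds in the hub.
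\end{proof}

\begin{lemma}\label{tiling2}
If $\Phi$ is satisfiable, then $\Nat^2$ can be tiled.
\end{lemma}

\begin{proof}
Work in the model that results from the first announcement in $\Phi$. There, the main states are closed under $\sim_c$ for all $c\neq b$. Call the $a$-class of the evaluation point the hub. It consists of main states, and they all satisfy $\theta$.

The truth of a message at a main state depends only on which main states are present. The same holds for $\fm{full}$ at a main state. It also holds for $\fm{Cur}$, $\fm{Right}$ and $\fm{Up}$ at any state, and these three formulas are constant on $b$-classes. The explicit announcements in $\theta$ remove no main states. We can therefore \emph{replay} protocols: inserting those announcements into a protocol does not change which main states survive at any stage.

Fix a finite square of positions $(i,j)$, and go through it row by row. We build one protocol, extending it for each position. We choose a stage $X_{i,j}$ of this protocol and a cell $e_{i,j}$ of the hub such that:
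\begin{itemize}
\item $e_{i,j}$ satisfies $\fm{Cur}\wedge\fm{full}$ in $X_{i,j}$;
\item $e_{i+1,j}$ satisfies $\fm{Right}$ in $X_{i,j}$, and $e_{i,j+1}$ satisfies $\fm{Up}$ in $X_{i,j}$, whenever these positions are in the square.
\end{itemize}
The cell chosen last has survived the whole protocol so far, and we apply $\theta$ at that cell. For a new position it is enough to find a suitable cell that is present in the latest stage. Formula (\ref{t1}) then extends the protocol to a stage in which this cell satisfies $\fm{Cur}\wedge\fm{full}$.

For $(0,0)$ we get a cell from (\ref{t2}), applied at the evaluation point with the empty protocol. For $(i+1,0)$ we get a suitable cell from (\ref{t2}), applied to the stage $X_{i,0}$.

For $(0,j+1)$ we use (\ref{t3}). Instantiate its first quantifier with the protocol up to $X_{0,j}$, and its second with the rest of the protocol. By replay we get a cell in the latest stage whose $b$-class contains a marker $\fm m_3$ that survived the announcement $\fm m_3\to\fm{Up}$. So this cell satisfied $\fm{Up}$ in $X_{0,j}$.

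For $(i+1,j+1)$ the latest stage is $X_{i,j+1}$. We use (\ref{t4}), with its three quantifiers leading to $X_{i,j}$, $X_{i+1,j}$ and $X_{i,j+1}$. The first two announcements remove all markers $\fm m_1$ from the $b$-class of $e_{i+1,j}$, and all markers $\fm m_2$ from that of $e_{i,j+1}$. So these two cells witness the two premises. The conclusion gives a cell that satisfies $\fm{Right}$ in $X_{i,j+1}$ and, because of its marker $\fm m_3$, satisfied $\fm{Up}$ in $X_{i+1,j}$.

Put at $(i,j)$ the tile $\tau$ for which $e_{i,j}$ satisfies $\fm t_\tau$. By (\ref{t5}) and (\ref{t6}) this tiles the square. As all finite squares can be tiled, K\"onig's lemma gives a tiling of $\Nat^2$.
\end{proof}

\begin{theorem}
Satisfiability is undecidable in $\APAL^*(\Gamma_G)$ for $\emptyset\neq G\subsetneq A$, and in $\APAL^*(\Lit)$.
\end{theorem}

\begin{proof}
The formula $\Phi$ is computable from the tiles, so this follows from Lemmas~\ref{tiling1} and~\ref{tiling2}.
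\end{proof}

\section{Conclusion}

We have shown that reasoning about the existence of unbounded public protocols is decidable when the messages report knowledge of literals, or come from a finite set of positive formulas. This gives a decision procedure for the protocols of known facts that motivated positive announcements in \cite{positive}. For a non-empty group of speakers announcing known literals, decidability holds exactly when the group contains every agent.

Three questions remain for the decidable logic. We have not determined its complexity, and we claim no elementary bound for our procedure. We do not have a transparent axiomatisation for it. Finally, Lemma~\ref{height} uses that explicit announcements are quantifier-free, and we do not know whether decidability survives without this restriction.

\end{document}
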